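\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Reachable modules and preprojective algebras]{Reachable modules and preprojective algebras}
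\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The reachability conjecture predicts that every rigid module in the category
$\cC_w$ attached to a Weyl group element is obtained from the initial one by
mutations. We prove a partial result in all symmetric Kac--Moody types: the
conjecture holds for rigid modules with at most four linearly independent
endomorphisms, and for those whose dimension vector has entries at most three.
As an application, the corresponding dual semicanonical basis vectors belong to
the dual canonical basis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\La$ be the preprojective algebra over $\bC$ of a finite connected graph
without loops, and let $W$ be the Weyl group of the associated symmetric
Kac--Moody algebra. To each $w\in W$, Buan, Iyama, Reiten and Scott \cite{BIRS}
and Geiss, Leclerc and Schr\"oer \cite{GLS11} attached a Frobenius category
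$\cC_w$ of $\La$-modules. It categorifies the cluster structure on the
coordinate ring of the unipotent group $N(w)$. The cluster monomials correspond
to the rigid modules which are \emph{reachable}, that is, which can be obtained
by mutations from a distinguished maximal rigid module.

It is conjectured that every rigid module in $\cC_w$ is reachable (see
\cite{BIRS, GLS06, GLS11}). This is known when the stable category of $\cC_w$ is
the cluster category of an acyclic quiver \cite{BMRRT} or of a tubular algebra
\cite{BKL}. Other work has concentrated on type $\mathbb{A}$. Rigid modules of
small rank in Grassmannian cluster categories are studied in \cite{BBGL}, and the
rigid regular multisegments are classified in \cite{LM}. The recent papers
\cite{L, LS} give criteria for rigidity, but do not address reachability.

We do not settle the conjecture. We prove the following case of it, which puts
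no restriction on the graph or on $w$.

\begin{theorem}\label{main}
Let $M\in\cC_w$ be rigid. Assume that each indecomposable summand $N$ of $M$
satisfies one of the following conditions:
\begin{enumerate}
\item[(i)] $\dim\End_\La(N)\le 4$;
\item[(ii)] every entry of the dimension vector of $N$ is at most $3$.
\end{enumerate}
Then $M$ is reachable.
\end{theorem}

A rigid module with only scalar endomorphisms can be reduced to a simple module
by the reflection functors of \cite{BK}, following the familiar descent for real
roots. For other rigid modules this descent breaks down as soon as a simple
module $S_i$ occurs both in the top and in the socle. Our main step
(Theorem~\ref{descent}) shows that one can still descend at the vertex $i$,
provided that one of the three spaces
\[
\Hom_\La(M,S_i),\qquad \Hom_\La(S_i,M),\qquad \Ext^1_\La(S_i,M)
\]
has dimension at most one. It also treats a case where the second space has
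dimension two. This gives constraints on a minimal counterexample to the
conjecture (Corollary~\ref{minimal}).

The modules through which we descend are given by the usual crystal operators
\cite{KS} and reflection functors. To carry reachability back up, we use the
fact that Bongartz completions \cite{J} are compatible with mutations. This fact
is due to Cao \cite{C}; see also \cite{CWZ}.

In \S\ref{sect2} we derive from it a criterion for the middle term of a triangle
to be reachable (Proposition~\ref{middle}). In \S\ref{sect3} we recall the
categories $\cC_w$, and compare reachability for $w$ and for $ws_i$
(Proposition~\ref{link}). The descent and the proof of Theorem~\ref{main} occupy
\S\ref{sect4}. The application to dual canonical bases is given in
\S\ref{sect5}.

\section{Reachable objects in $2$-Calabi--Yau categories}\label{sect2}

\subsection{Cluster-tilting objects}

Let $\cD$ be a $\Hom$-finite Krull--Schmidt triangulated category over $\bC$,
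with suspension $\Si$. We assume that $\cD$ is $2$-Calabi--Yau, so that
$\Ext^1(X,Y)$ is dual to $\Ext^1(Y,X)$, and that it has a cluster-tilting object
$T_0$. An object $X$ is \emph{rigid} if $\Ext^1(X,X)=0$. We identify two
cluster-tilting objects when they have the same indecomposable summands. We will
use the following facts.
\begin{itemize}
\item Every rigid object lies in $\add T$ for some cluster-tilting object $T$
\cite{ZZ}. All cluster-tilting objects have the same number $n$ of
non-isomorphic indecomposable summands \cite{DK}.
\item Two cluster-tilting objects with $n-1$ indecomposable summands in common
are equal or related by a mutation \cite{IY}.
\item Let $T$ be cluster-tilting. Each object $X$ fits into a triangle
$T'\to T''\to X\to\Si T'$ with $T',T''\in\add T$, and its \emph{index}
$[T'']-[T']\in K_0(\add T)$ does not depend on the triangle. The non-isomorphic
indecomposable summands of a rigid object have linearly independent indices
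\cite{DK}.
\end{itemize}
An object is \emph{reachable} if it lies in $\add T$ for some $T$ obtained from
$T_0$ by a finite sequence of mutations.

\subsection{Bongartz completions}

Let $U$ and $X$ be rigid. Choose a left $\add U$-approximation
$\Si^{-1}X\to U_X$, and complete it to a triangle
\begin{equation}\label{bongartz}
\Si^{-1}X\longrightarrow U_X\stackrel{g}{\longrightarrow}B_X
\stackrel{h}{\longrightarrow}X.
\end{equation}
Put $\beta_U(X)=U\oplus B_X$. The category $\add\beta_U(X)$ does not depend on
the approximation. It contains $\beta_U(X')$ for every $X'\in\add X$. The next
lemma is known \cite{J, C, CWZ}, and we include a short proof.

\begin{lemma}\label{completion}
\begin{enumerate}
\item[(i)] The object $\beta_U(X)$ is rigid. Dually, if
$X\to B\to U'\to\Si X$ is a triangle whose last map is a right
$\add U$-approximation, then $U\oplus B$ is rigid.
\item[(ii)] If $T$ is cluster-tilting, so is $\beta_U(T)$. If moreover
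$U\in\add T$, then $\beta_U(T)=T$.
\item[(iii)] If $T$ and $T'$ are related by a mutation, then $\beta_U(T)$ and
$\beta_U(T')$ are equal or related by a mutation.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\Hom(?,\Si U)$ to (\ref{bongartz}) gives $\Ext^1(B_X,U)=0$, hence also
$\Ext^1(U,B_X)=0$. Let $\varphi:B_X\to\Si B_X$ be a morphism. Then
$\varphi g=0$, so $\varphi=\psi h$ for some $\psi:X\to\Si B_X$. Since $X$ is
rigid, $(\Si h)\psi=0$, so $\psi=(\Si g)\chi$ for some $\chi:X\to\Si U_X$. Now
$\chi h$ lies in $\Ext^1(B_X,U_X)=0$, and therefore $\varphi=0$. This proves the
first statement of (i). The second one follows by passing to the opposite
category.

Choose a cluster-tilting object $T''$ with $\beta_U(X)\in\add T''$. By
(\ref{bongartz}), the index with respect to $T''$ of any summand of $X$ lies in
the span of the summands of $\beta_U(X)$. Thus $\beta_U(X)$ has at least as many
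non-isomorphic indecomposable summands as $X$. Taking $X=T$ shows that
$\beta_U(T)$ is cluster-tilting. If $U\in\add T$, the approximation can be taken
to be zero, so $\beta_U(T)=T$. To get (iii), take for $X$ the sum of the $n-1$
common summands of $T$ and $T'$.
\end{proof}

\begin{proposition}\label{middle}
\begin{enumerate}
\item[(i)] Let $U\to Y\to X\to\Si U$ be a triangle in which $U$ and $X$ are
reachable. If $\Ext^1(Y,U)=0$ or $\Ext^1(Y,X)=0$, then $Y$ is reachable.
\item[(ii)] If $U$ and $X$ are reachable and $\Ext^1(U,X)=0$, then $U\oplus X$
is reachable.
\item[(iii)] Let $T$ and $T'$ be reachable cluster-tilting objects with a common
summand $U$. They are related by a sequence of mutations in which every
cluster-tilting object has $U$ in its additive closure.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $\Ext^1(Y,U)=0$. Then $\Si^{-1}X\to U$ is a left
$\add U$-approximation, so $Y\in\add\beta_U(X)$. Choose reachable
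cluster-tilting objects $T$ and $T'$ with $U\in\add T$ and $X\in\add T'$, and a
sequence of mutations from $T$ to $T'$. By Lemma~\ref{completion}, applying
$\beta_U$ gives a sequence of mutations from $T$ to $\beta_U(T')$. Hence $Y$ is
reachable. The case $\Ext^1(Y,X)=0$ is dual. Statement (ii) is the case of a
split triangle. For (iii), apply $\beta_U$ to any sequence of mutations from $T$
to $T'$.
\end{proof}

\section{The categories $\cC_w$}\label{sect3}

\subsection{Preprojective algebras}

Except for injective envelopes, all $\La$-modules will be finite-dimensional and
nilpotent. Let $S_i$ be the simple module at a vertex $i$, and let $\alpha_i$ be
its dimension vector. Since the graph has no loops, $\Ext^1_\La(S_i,S_i)=0$. Let
$(\,,)$ be the symmetric bilinear form given by the Cartan matrix. By
\cite[Lemma 1]{CB},
\begin{equation}\label{euler}
\dim\Hom_\La(M,N)+\dim\Hom_\La(N,M)-\dim\Ext^1_\La(M,N)=(\dv M,\dv N).
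\end{equation}
In particular, a rigid module $M$ satisfies
\begin{equation}\label{end}
2\dim\End_\La(M)=(\dv M,\dv M).
\end{equation}

We write $\soc_iM$ for the largest submodule of $M$ lying in $\add S_i$, and
$\rad_iM$ for the smallest submodule such that $M/\rad_iM$ lies in $\add S_i$.
The functor $\rad_i$ preserves surjections. Since $S_i$ has no self-extensions,
\[
\Hom_\La(\rad_iM,S_i)=0,\qquad \Hom_\La(S_i,M/\soc_iM)=0.
\]

Let $\bi=(i_r,\dots,i_1)$ be a reduced word for $w=s_{i_r}\cdots s_{i_1}$, and
let $I_j$ be the injective envelope of $S_j$. For $1\le k\le r$, define a chain
$0=X_{k+1}\subset X_k\subset\dots\subset X_1\subset I_{i_k}$ by
\[
X_p/X_{p+1}=\soc_{i_p}(I_{i_k}/X_{p+1}),
\]
and put $V_k=X_1$. The module $V_k$ has a simple socle, and $V_1=S_{i_1}$. Let
$V_\bi=V_1\oplus\dots\oplus V_r$. The category $\cC_w$ consists of the quotients
of modules in $\add V_\bi$. We gather the results that we will need.

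\begin{theorem}[\cite{BIRS}, {\cite[\S\S 2, 9, 10, 13]{GLS11}}]\label{known}
\begin{enumerate}
\item[(i)] The category $\cC_w$ depends only on $w$. It is closed under
extensions, and is a Frobenius category whose stable category is
$2$-Calabi--Yau.
\item[(ii)] The maximal rigid modules of $\cC_w$ are its cluster-tilting
objects. The modules $V_\bi$, for the various reduced words of $w$, are maximal
rigid and are related to each other by sequences of mutations.
\item[(iii)] In the stable category, $V_\bi$ and $\Si V_\bi$ are related by a
sequence of mutations.
\item[(iv)] Every module in $\cC_w$ has a filtration whose factors have as
dimension vectors positive roots $\alpha$ with $w(\alpha)<0$.
\end{enumerate}
\end{theorem}

We apply \S\ref{sect2} to the stable category of $\cC_w$, with $T_0=V_\bi$. Its
morphism spaces are denoted by $\sHom$. Its spaces $\Ext^1$ are those of $\La$,
and short exact sequences in $\cC_w$ give triangles.

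By (ii), reachability does not depend on $\bi$. By (iii), it is preserved by
$\Si$ and $\Si^{-1}$. By (iv) and the equality $V_1=S_{i_1}$,
\begin{equation}\label{simple}
S_i\in\cC_w\iff\ell(ws_i)<\ell(w),
\end{equation}
and in that case $S_i$ is reachable.

\subsection{Adding a simple reflection}

Fix a vertex $i$, and write $S=S_i$. Let $w=us_i$ with $\ell(w)=\ell(u)+1$. By
(\ref{simple}), no module of $\cC_u$ has $S$ as a quotient. For $N\in\cC_u$, let
\[
0\longrightarrow N\longrightarrow\wt N\longrightarrow S^h\longrightarrow 0
\]
be the universal extension, for which the connecting map
$\Hom_\La(S,S^h)\to\Ext^1_\La(S,N)$ is bijective. Then
\[
\Ext^1_\La(S,\wt N)=0,\qquad \Hom_\La(S,\wt N)=\Hom_\La(S,N),\qquad
\rad_i\wt N=N,
\]
and $\wt N$ has no summand isomorphic to $S$.

\begin{proposition}\label{link}
\begin{enumerate}
\item[(i)] If $N\in\cC_u$, then $\wt N\in\cC_w$.
\item[(ii)] Let $X\in\cC_w$ be such that $\Ext^1_\La(S,X)=0$. Then $\rad_iX$
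lies in $\cC_u$. It is rigid if and only if $X$ is rigid, and it is reachable in
$\cC_u$ if and only if $X$ is reachable in $\cC_w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\bi$ with $i_1=i$, and let $\bi'=(i_r,\dots,i_2)$. By construction, each
$V_k$ with $k\ge 2$ contains the corresponding summand $V'_k$ of $V_{\bi'}$, with
quotient in $\add S$. Hence $\rad_iV_k=V'_k$. It follows that $\rad_i$ maps
$\cC_w$ into $\cC_u$.

A surjection $V_{\bi'}^m\to N$ extends to a map $V_\bi^m\to\wt N$, because
$\Ext^1_\La(S,\wt N)=0$. The cokernel of this map lies in $\add S$. Since
$\cC_w$ contains $S$ and is closed under quotients and extensions, we get (i).

Let $X$ be as in (ii), and put $N=\rad_iX$. The connecting map
$\Hom_\La(S,X/N)\to\Ext^1_\La(S,N)$ is surjective, so $X\cong\wt N\oplus S^m$
for some $m$. Thus $N\mapsto\wt N$ is a bijection from the indecomposable
modules of $\cC_u$ to the indecomposable modules $X\not\cong S$ of $\cC_w$ with
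$\Ext^1_\La(S,X)=0$. It sends $V'_k$ to $V_k$.

We check that this bijection preserves the dimensions of the spaces $\Ext^1$.
For $N$ and $N'$ in $\cC_u$, put $h=\dim\Ext^1_\La(S,N)$ and
$b=\dim\Hom_\La(S,N)$, and define $h'$ and $b'$ in the same way. Since
$\Ext^1_\La(S,\wt{N'})=0$ and $\Hom_\La(N,S)=0$, we have
\[
\dim\Hom_\La(\wt N,\wt{N'})=\dim\Hom_\La(N,N')+hb'.
\]
By (\ref{euler}), $(\dv N,\alpha_i)=b-h$ and $(\dv N',\alpha_i)=b'-h'$, so
\[
(\dv\wt N,\dv\wt{N'})=(\dv N,\dv N')+hb'+h'b.
\]
Using (\ref{euler}) again, we obtain
$\dim\Ext^1_\La(\wt N,\wt{N'})=\dim\Ext^1_\La(N,N')$. This proves the statement
on rigidity.

It also shows that $T\mapsto\wt T\oplus S$ is a bijection from the basic maximal
rigid modules of $\cC_u$ to those of $\cC_w$ having $S$ as a summand. This
bijection respects mutations and sends $V_{\bi'}$ to $V_\bi$. So $X$ is
reachable whenever $N$ is. Conversely, if $X$ is reachable, then so is
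$X\oplus S$, by Proposition~\ref{middle}(ii). By Proposition~\ref{middle}(iii),
it can be reached from $V_\bi$ without removing $S$. Hence $N$ is reachable.
\end{proof}

\section{A descent for rigid modules}\label{sect4}

\subsection{Auxiliary modules}\label{aux}

Let $M\in\cC_w$ be rigid, with dimension vector $v$. For a vertex $i$, put
\[
a_i=\dim\Hom_\La(M,S_i),\quad b_i=\dim\Hom_\La(S_i,M),\quad
c_i=\dim\Ext^1_\La(S_i,M).
\]
By (\ref{euler}),
\begin{equation}\label{abc}
(v,\alpha_i)=a_i+b_i-c_i.
\end{equation}
We fix $i$ and write $S,a,b,c$ for short. Consider the two universal extensions
\[
0\to M\to M^+\to S^c\to 0,\qquad 0\to S^c\to M^-\to M\to 0.
\]

\begin{lemma}\label{modules}
Assume that $S\in\cC_w$. Then $M^+\oplus S$ and $M^-\oplus S$ are rigid modules
in $\cC_w$. The following modules are rigid too:
\[
\begin{array}{|l|l|l|}
\hline
\text{module}&\text{category}&\text{dimension vector}\\
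\hline
K=\rad_iM^+=\rad_iM&\cC_{ws_i}&v-a\alpha_i\\
L=\rad_iM^-&\cC_{ws_i}&v-(a-c)\alpha_i\\
Q=M/\soc_iM&\cC_w&v-b\alpha_i\\
P=M^+/\soc_iM^+&\cC_w&v-(b-c)\alpha_i\\
\hline
\end{array}
\]
If $K$ is reachable, so is $M^+$. If $L$ is reachable, so is $M^-$. If $P$ is
reachable, so is $M^+$.
\end{lemma}

\begin{proof}
The first statement is Lemma~\ref{completion}(i) with $U=S$. The dimension
vectors follow from the equalities $\Hom_\La(M^-,S)=\Hom_\La(M,S)$ and
$\Hom_\La(S,M^+)=\Hom_\La(S,M)$. The statements on $K$ and $L$ follow from
Proposition~\ref{link}.

In the triangle $M\to Q\to\Si S^b\to\Si M$, the last map is a right
$\add\Si S$-approximation. So $Q$ is rigid by Lemma~\ref{completion}(i). The
same argument, applied to $M^+$, shows that $P$ is rigid. The last statement
follows from Proposition~\ref{middle}(i), applied to the triangle
$S^b\to M^+\to P\to\Si S^b$.
\end{proof}

\subsection{A socle of multiplicity two}

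\begin{lemma}\label{two}
Assume that $S\in\cC_w$ and $b=2$. If some quotient $D$ of $M$ by a submodule
isomorphic to $S$ is reachable, then $M$ is reachable.
\end{lemma}

\begin{proof}
The quotients $M/f(S)$ form a family parametrized by the projective line of
$\Hom_\La(S,M)$. Since $D$ is rigid, its orbit is open in the variety of
$\La$-modules. Thus all but finitely many members of the family are isomorphic
to $D$. We can therefore choose a basis $f_1,f_2$ of $\Hom_\La(S,M)$ such that
\[
D_1=M/f_1(S),\qquad D_2=M/f_2(S),\qquad D_3=M/(f_1+f_2)(S)
\]
are all isomorphic to $D$.

As $M$ is rigid, we have
\[
\Ext^1_\La(D_1,M)\cong\Hom_\La(S,M)/\End_\La(M)f_1.
\]
If this space is zero, Proposition~\ref{middle}(i) applies to the triangle
$S\to M\to D_1\to\Si S$, and we are done. So we may assume that it is
one-dimensional, spanned by the class of $f_2$.

Let $E$ be the cokernel of $(f_1,f_2):S\to M\oplus M$. The induced map
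$\Hom_\La(M\oplus M,M)\to\Hom_\La(S,M)$ is surjective, so $\Ext^1_\La(E,M)=0$.
The inclusion of the second summand gives an exact sequence
\begin{equation}\label{first}
0\longrightarrow M\longrightarrow E\longrightarrow D_1\longrightarrow 0
\end{equation}
whose class is that of $f_2$, up to sign. Its connecting morphism
$D_1\to\Si M$ is thus a right $\add D$-approximation. By
Lemma~\ref{completion}(i), $\Ext^1_\La(E,D)=0$.

There is a second exact sequence
\begin{equation}\label{second}
0\longrightarrow E\longrightarrow D_1\oplus D_2\oplus D_3\longrightarrow Q
\longrightarrow 0.
\end{equation}
Its maps are induced by $(x,y)\mapsto(x,y,x+y)$ and $(x,y,z)\mapsto x+y-z$.
Indeed, their composition is zero and the second one is surjective. The first
one is injective because $f_1$ and $f_2$ are linearly independent. Exactness in
the middle follows by counting dimensions.

We now apply Proposition~\ref{middle}(i) three times. The triangle
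$D\to Q\to\Si S\to\Si D$ shows that $Q$ is reachable, since $\sHom(S,Q)=0$. The
triangle $\Si^{-1}Q\to E\to D^3\to Q$ given by (\ref{second}) then shows that
$E$ is reachable. Finally, the triangle $\Si^{-1}D\to M\to E\to D$ given by
(\ref{first}) shows that $M$ is reachable.
\end{proof}

\subsection{The descent step}

\begin{theorem}\label{descent}
Let $M\in\cC_w$ be rigid, and let $i$ be a vertex such that $a_i+b_i>c_i$.
Assume that one of the following conditions holds:
\begin{enumerate}
\item[(i)] $\min(a_i,b_i,c_i)\le 1$;
\item[(ii)] $b_i=2$, and some quotient of $M$ by a submodule isomorphic to $S_i$
is rigid.
\end{enumerate}
Then there exist $w'\in\{w,ws_i\}$, a rigid module $M'\in\cC_{w'}$ and an
integer $t\ge 1$ such that
\[
\dv M'=\dv M-t\alpha_i,\qquad \dim\End_\La(M')\le\dim\End_\La(M),
\]
and such that $M$ is reachable in $\cC_w$ whenever $M'$ is reachable in
$\cC_{w'}$.
\end{theorem}

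\begin{proof}
We keep the notation of \S\ref{aux}. By (\ref{end}) and (\ref{abc}), a rigid
module $M'$ of dimension vector $v-t\alpha_i$ satisfies
\[
\dim\End_\La(M')=\dim\End_\La(M)-t(a+b-c-t).
\]
It is therefore enough to find $M'$ with $1\le t\le a+b-c$. Notice that
$S\in\cC_w$ as soon as $a\ge 1$.

\medskip\noindent\emph{Case 1: $a=0$.}
We take $M'=P$ and $t=b-c$. Suppose first that $S\in\cC_w$. If $P$ is reachable,
so is $M^+$, by Lemma~\ref{modules}. Since $\sHom(M,S)=0$,
Proposition~\ref{middle}(i) applies to the triangle
$\Si^{-1}S^c\to M\to M^+\to S^c$, and $M$ is reachable.

Suppose now that $S\notin\cC_w$. Then $\ell(ws_i)>\ell(w)$ by (\ref{simple}). By
Proposition~\ref{link}, $M^+=\wt M$ is a rigid module in $\cC_{ws_i}$. Apply
Lemma~\ref{modules} to this module, which has no extensions with $S$. We find
that $P$ is a rigid module in $\cC_{ws_i}$, and that $M^+$ is reachable in
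$\cC_{ws_i}$ if $P$ is. In that case $M=\rad_iM^+$ is reachable in $\cC_w$, by
Proposition~\ref{link}.

In all the remaining cases, we assume that $a\ge 1$.

\medskip\noindent\emph{Case 2: $b=0$.}
We take $M'=L$ and $t=a-c$. If $L$ is reachable, so is $M^-$. Since
$\sHom(S,M)=0$, Proposition~\ref{middle}(i) applies to the triangle
$M^-\to M\to\Si S^c\to\Si M^-$.

\medskip\noindent\emph{Case 3: $b=1$.}
We take $M'=Q$ and $t=1$. Apply $\Hom_\La(?,M)$ to $0\to S\to M\to Q\to 0$. The
map $\End_\La(M)\to\Hom_\La(S,M)$ is surjective and $M$ is rigid, so
$\Ext^1_\La(Q,M)=0$. Thus Proposition~\ref{middle}(i) applies to the triangle
$S\to M\to Q\to\Si S$.

\medskip\noindent\emph{Case 4: $b\ge 2$ and $c\le 1$.}
We take $M'=K$ and $t=a$. If $K$ is reachable, so is $M^+$. For $c=0$ we have
$M=M^+$. For $c=1$, the connecting map $\End_\La(M)\to\Ext^1_\La(S,M)$ is
surjective, so $\Ext^1_\La(M^+,M)=0$. Thus Proposition~\ref{middle}(i) applies
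to the triangle $\Si^{-1}S\to M\to M^+\to S$.

\medskip\noindent\emph{Case 5: $a=1$.}
We take $M'=K$ and $t=1$. Assume that $K$ is reachable, so that $M^+$ is
reachable. Let $p$ span $\Hom_\La(M,S)$. Since $\Ext^1_\La(S,S)=0$, it extends
to a map $p':M^+\to S$. Together with the projection $M^+\to S^c$, this gives a
left $\add S$-approximation $M^+\to S\oplus S^c$. Complete it to a triangle
\[
\Si^{-1}S^{c+1}\longrightarrow Z\longrightarrow M^+\longrightarrow S^{c+1}.
\]
Then $\sHom(Z,S)=0$, so $Z$ is reachable by Proposition~\ref{middle}(i). The
octahedral axiom, applied to the composition $M^+\to S\oplus S^c\to S^c$, gives
a triangle
\[
Z\longrightarrow M\stackrel{p}{\longrightarrow}S\longrightarrow\Si Z.
\]
The map $\sHom(M,M)\to\sHom(M,S)$ is surjective and $M$ is rigid, so
$\Ext^1(M,Z)=0$. By Proposition~\ref{middle}(i), $M$ is reachable.

\medskip
These five cases cover (i). Under (ii) with $a\ge 1$, we take for $M'$ the given
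rigid quotient, with $t=1$, and apply Lemma~\ref{two}.
\end{proof}

\begin{example}
Let $\La$ be of type $\mathbb{D}_4$, with central vertex $0$, and let $w$ be the
longest element. Put $M_1=\bC^2$ and $M_2=M_3=\bC$. Choose a generic flag
$A\subset A'$ in $X=M_1\oplus M_2\oplus M_3$, with $\dim A=1$ and $\dim A'=2$.
Put $M_0=A\oplus X/A'$, and let the arrows act by the inclusion $A\to X$ and the
projection $X\to X/A'$.

The module $M$ has dimension vector $(3,2,1,1)$. Its endomorphisms are the sums
of a scalar and a linear map $A\to X/A'$, so it is rigid by (\ref{euler}). We
have $(a_0,b_0,c_0)=(1,2,1)$, and $S_0$ occurs both in the top and in the socle.
Theorem~\ref{descent} replaces $M$ by $\rad_0M$, which is the direct sum of two
rigid modules of dimension vectors $(1,1,1,0)$ and $(1,1,0,1)$. These have only
scalar endomorphisms, and Cases 1 and 2 reduce them to simple modules.
\end{example}

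\subsection{Proof of Theorem~\ref{main}}

We argue by induction on $\dim M$, for all $w$ at once. By
Proposition~\ref{middle}(ii), we may assume that $M$ is indecomposable. Its
dimension vector $v$ satisfies $(v,v)>0$ by (\ref{end}). So there is a vertex
$i$ with $(v,\alpha_i)>0$, that is, with $a_i+b_i>c_i$.

Suppose that $a_i\ge 2$ and $b_i\ge 2$. Then $S_i$ is not a summand of $M$, so
$\soc_iM\subset\rad_iM$. This gives
\begin{equation}\label{bounds}
v_i\ge a_i+b_i\ge 4,\qquad \dim\End_\La(M)\ge 1+a_ib_i\ge 5.
\end{equation}
For the second inequality, notice that the maps $M/\rad_iM\to\soc_iM$ form a
space of square-zero endomorphisms of $M$, of dimension $a_ib_i$. The bounds
(\ref{bounds}) contradict each of the two hypotheses of Theorem~\ref{main}.

Hence $\min(a_i,b_i)\le 1$, and Theorem~\ref{descent} provides a module $M'$ of
smaller dimension. If $M$ satisfies (i), so do all the summands of $M'$, and the
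same is true for (ii). Thus $M'$ is reachable by induction, and so is $M$.
\qed

\begin{corollary}\label{minimal}
Suppose that the reachability conjecture fails for $\La$. Let $M\in\cC_w$ be a
rigid module which is not reachable, with $\dim M$ minimal as $M$ and $w$ vary.
Then $M$ is indecomposable, and there is a vertex $i$ with $a_i+b_i>c_i$. At
every such vertex, $a_i$, $b_i$ and $c_i$ are at least $2$. If moreover $b_i=2$,
then no quotient of $M$ by a submodule isomorphic to $S_i$ is rigid.
\end{corollary}

\begin{proof}
This follows from Proposition~\ref{middle}(ii), the formulas (\ref{end}) and
(\ref{abc}), and Theorem~\ref{descent}.
\end{proof}

\begin{remark}
Since $\Si$ preserves reachability, it is enough in Theorem~\ref{main} that each
indecomposable summand of $M$ has some shift $\Si^kN$, with $k\in\mathbb{Z}$,
satisfying (i) or (ii). We do not know how to continue the descent in the
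situation of Corollary~\ref{minimal}.
\end{remark}

\section{Dual canonical bases}\label{sect5}

To a module $M\in\cC_w$, Geiss, Leclerc and Schr\"oer attach a function
$\varphi_M\in\bC[N(w)]$. If $M$ is rigid, $\varphi_M$ belongs to the dual
semicanonical basis. If $M$ is reachable, $\varphi_M$ is a cluster monomial
\cite{GLS11}.

The cluster monomials are the specializations at $q=1$ of the quantum cluster
monomials of \cite{GLS13}. Kang, Kashiwara, Kim and Oh \cite{KKKO} proved that,
up to powers of $q$, the latter belong to the dual canonical basis and are the
classes of real simple modules over the quiver Hecke algebra. Combining these
results with Theorem~\ref{main}, we obtain the following.

\begin{theorem}
Let $M\in\cC_w$ be as in Theorem~\ref{main}. Then $\varphi_M$ is a cluster
monomial. It belongs both to the dual semicanonical basis and to the
specialization at $q=1$ of the dual canonical basis, and it is the class of a
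real simple module over the quiver Hecke algebra. \qed
\end{theorem}

\end{document}
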